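\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ps}{\mathsf{p}}

\begin{document}

\title{The Ji--Caire--Molisch D2D Caching Rate Is Asymptotically Optimal Among All Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the single-hop Device-to-Device (D2D) caching network of Ji, Caire and Molisch, in which $n$ users each cache $M$ out of $m$ files and request short segments at arbitrary positions of long files. Their scheme has rate $m/M-1$. For unrestricted codes, the best published converses leave a gap that approaches a factor of $2$ when $M/m$ is small, however many users there are. We prove that every scheme, linear or not, has rate at least $(1-3t^{-1/3})(m/M-1)$, where $t=nM/m$. The bound holds when the number of packets per file tends to infinity at any fixed packet size. Hence $m/M-1$ is the exact limit of the optimal rate as the number of users grows. The bound remains valid in the presence of a base station, and it yields a corresponding limit on the throughput with spatial reuse. Exact optimality for a fixed number of users remains open.
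\end{abstract}

\section{Introduction}

Requests for on-demand video concentrate on a few popular titles, but different viewers are rarely at the same point of the same title. Caching turns this redundancy into a saving of bandwidth. Consider $n$ users, a library of $m$ files, and a cache of $M$ files per user, and put $t=nM/m$. For a base station serving all users, Maddah-Ali and Niesen \cite{MN} achieved the rate $(n-t)/(t+1)$ by coded multicasting. Ji, Caire and Molisch \cite{JCM13,JCM16} removed the base station. In their scheme the users serve each other at rate $(n-t)/t=m/M-1$, for integer $t$.

Whether a better code exists has been answered only up to constant factors. The cut-set bound of \cite{JCM13} leaves a factor between $4$ and $5.83$ in the regime discussed there. For general parameters, Sengupta and Tandon \cite{ST} obtained a factor of $8$, and Yapar, Wan, Schaefer and Caire \cite{Yapar} a factor of $4$. The latter paper also gives the exact tradeoff under uncoded placement and one-shot delivery. Coded placement does help in some small D2D networks \cite{WLK}.

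Every converse for the base station model applies to D2D networks as well. In that model the optimum under uncoded placement is known \cite{WTP,YMA18}. For arbitrary codes, the closest earlier work is that of Yu, Maddah-Ali and Avestimehr \cite{YMA19}. With a large library, they proved that the scheme of \cite{MN} is optimal within a factor of $2$. They also proved that it is exactly optimal for at most five users, for $t\le1$, and for $t\ge\lceil (n-3)/2\rceil$. Their bounds imply that the D2D rate is at least $\frac12(m/M-1)$, and that $m/M-1$ is asymptotically optimal if each cache holds at least half of the library. For small $M/m$, which is the case of practical interest, the factor $2$ remained.

\section{Overview of the Main Results}

We remove this factor in the asynchronous model of \cite{JCM13}, with no restriction on the caching, transmission or decoding functions. The results are the following: 1) the ratio of the optimal rate to $m/M-1$ tends to $1$ as $t\to\infty$, uniformly in all other parameters; 2) the same is true with a base station, so the scheme of \cite{MN} is also asymptotically optimal among all codes, for large libraries of files of fixed size; 3) with spatial reuse in a dense network, the throughput is asymptotically at most $C_r/(m/M-1)$, where $C_r$ is the rate of a single link.

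The proof treats the decoder of a user as a random table and studies its posterior law given a large random batch of transmissions. It borrows three ideas. The first is pinning, due to Montanari \cite{Montanari} and to Raghavendra and Tan \cite{RT}. The second is concentration of the empirical law of posterior marginals, in the spirit of Barbier and Panchenko \cite{BP}. The third is the convexity argument behind priority encoding transmission \cite{PET} and multilevel diversity coding \cite{RYH}. We prove the forms that we need.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Section~\ref{sec:example} illustrates the argument, and Section~\ref{sec:disc} discusses its limits. The Appendix proves the converse.

\section{Network Model and Problem Definition}
\label{sec:model}

The $n$ nodes form a square grid of spacing $1/\sqrt n$ in the unit square. A receiver gets $C_r$ bits in a channel use if its transmitter is at distance less than $r$ and every other active transmitter is at distance at least $(1+\Delta)r$.

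The library $W$ consists of $m$ files, each made of $L$ independent uniform packets of $B$ bits. A request $i$ names a file and a starting pointer. It asks for the segment $W_i$ of $L'$ consecutive packets beginning there. Let $\Ic$ be the set of the $m(L-L'+1)$ requests. A demand is a vector $d\in\Ic^n$. We write
\[
F=BL',\qquad N=\frac{mL}{L'},\qquad \mu=\frac Mm,\qquad t=\mu n .
\]
Thus a segment has $F$ bits and the library has $NF$ bits. We assume $0<\mu<1$. Logarithms are to base $2$ unless stated otherwise, and $h$ is the binary entropy function.

\begin{defn}
{\bf (D2D scheme)} Node $u$ stores a function $Z_u$ of $W$ of at most $\mu NF$ bits. Given $d$, each node transmits a function of its cache and of $d$, with total length at most $RF$ bits. Node $u$ estimates $W_{d_u}$ from $Z_u$, $d$ and what it receives. The error probability $P_e$ is the maximum over users and requested files, with independent uniform pointers. \hfill$\lozenge$
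\end{defn}

The regime of \cite{JCM13} is $L\to\infty$ with $L'$ fixed, and the packet size $B$ is a parameter of the system. We formalize it as follows.

\begin{defn}
\label{def:ach}
{\bf (Optimal rate)} A rate $R$ is achievable if, for every $\varepsilon>0$, there is a packet size $B$ such that schemes of rate $R$ with $P_e\le\varepsilon$ exist for infinitely many $L$. The infimum of the achievable rates is $R^*(M)$. \hfill$\lozenge$
\end{defn}

The packet size may depend arbitrarily on $n,m,M,L'$ and $\varepsilon$, but not on $L$. For integer $t$, the scheme of \cite{JCM13} works for all $L$ with $B=t\binom nt$.

A transmission policy specifies, as a function of $d$, which links are active in each channel use. If every demand is served in $t_s$ channel uses, the throughput is $T=F/t_s$. The optimal throughput $T^*(M)$ is the supremum of the throughputs achievable in the sense of Definition~\ref{def:ach}.

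Our converse applies to a larger class of codes.

\begin{defn}
{\bf (Broadcast code)} An $(n,\mu,R,\varepsilon)$ broadcast code consists of functions $Z_1,\dots,Z_n$ of $W$ with $H(Z_u)\le\mu NF$, functions $X_d$ of $W$ with values in a set $\Xc$ of size at most $2^{RF}$, and decoders $\lambda_u(X_d,Z_u,d)$. The probability that $\lambda_u(X_d,Z_u,d)\ne W_{d_u}$, averaged over uniform $u$ and $d$, is at most $\varepsilon$. \hfill$\lozenge$
\end{defn}

Concatenating the transmissions turns a D2D scheme into a broadcast code. The same applies to interactive schemes and to schemes assisted by a base station.

\section{Main Results}
\label{sec:main}

\subsection{Transmission range $r\ge\sqrt2$}

Here every node hears every other, and only one transmitter is useful at a time.

\begin{theorem}
\label{thm:main}
For $r\ge\sqrt2$ and $t\ge1$,
\begin{equation}
\label{eq:main}
\bigl(1-3t^{-1/3}\bigr)\Bigl(\frac mM-1\Bigr)\;\le\; R^*(M)\;\le\;\frac{t}{\lfloor t\rfloor}\Bigl(\frac mM-1\Bigr).
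\end{equation}
\hfill$\square$
\end{theorem}

The upper bound is from \cite{JCM13}, and the lower bound is new. Since $T^*(M)=C_r/R^*(M)$ in this case, we obtain the limiting throughput.

\begin{corollary}
For $r\ge\sqrt2$ and fixed $m$ and $M$,
\[
\lim_{n\to\infty}R^*(M)=\frac mM-1,\qquad \lim_{n\to\infty}T^*(M)=\frac{C_rM}{m-M}.
\]
\hfill$\square$
\end{corollary}

The lower bound comes from the next theorem, which is proved in the Appendix. Note that the bound does not involve $B$.

\begin{theorem}
\label{thm:conv}
Fix $n,m,L',B,\mu,R$ and $\varepsilon\le1/2$. If $(n,\mu,R,\varepsilon)$ broadcast codes exist for infinitely many $L$, then for every $\alpha\in(0,1/2)$,
\begin{equation}
\label{eq:conv}
\Bigl(1+\frac1{\alpha^2t}\Bigr)R\;\ge\;(1-\alpha)^2\,\frac{1-\mu}{\mu}-\frac{\varepsilon+h(\varepsilon)}{\alpha\mu}.
\end{equation}
\hfill$\square$
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
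The lower bound is trivial for $t\le27$. For $t>27$, take $\alpha=t^{-1/3}$ in (\ref{eq:conv}), let $\varepsilon\to0$, and use $(1-\alpha)^2/(1+\alpha)\ge1-3\alpha$. For the upper bound, share memory between the schemes of \cite{JCM13} with parameters $s=\lfloor t\rfloor$ and $s=\lceil t\rceil$. Their rates are $(n-s)/s\le(n-s)/\lfloor t\rfloor$, and the mean of $s$ is $t$.
\end{IEEEproof}

\begin{corollary}
Consider the shared-link model of \cite{MN} with $n$ users, cache fraction $\mu$ and $t>27$. Let the number of files tend to infinity at a fixed but arbitrary file size, and then let the error probability tend to zero. No code has rate below $1-3t^{-1/3}$ times that of \cite{MN}. \hfill$\square$
\end{corollary}

\begin{IEEEproof}
Apply Theorem~\ref{thm:conv} as above, with $m=L'=1$ and one packet for each file of the shared-link model. The rate of \cite{MN}, with memory sharing, is at most $(n-t)/t=(1-\mu)/\mu$.
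\end{IEEEproof}

\subsection{Transmission range $r<\sqrt2$}

Several links can now be active at once. For suitable cluster sizes, the clustering scheme of \cite{JCM13} achieves $C_r/(K(m/M-1))$, where $K$ is the reuse factor. The converse given there leaves a gap of $K\lceil64/\Delta^2\rceil$ times the cut-set gap. In a dense network we reduce the gap to $K(1+o(1))$.

\begin{theorem}
\label{thm:reuse}
Let $t_r=t\min\{1,\Delta^2r^2/2\}$, and suppose that $t_r>27$. Then
\[
T^*(M)\le\frac{1}{1-3t_r^{-1/3}}\cdot\frac{C_r}{m/M-1}.
\]
\hfill$\square$
\end{theorem}

\begin{IEEEproof}
Suppose that two nodes receive from different transmitters in the same channel use. The transmitter of the first is at distance less than $r$ from it, and at least $(1+\Delta)r$ from the second. The two nodes are therefore more than $\Delta r$ apart.

Take a square subgrid with $\min\{\sqrt n,\lfloor\Delta r\sqrt{n/2}\rfloor+1\}$ nodes per side. Its diameter is at most $\Delta r$, and it has $n'\ge t_r/\mu$ nodes. In each channel use, all of its nodes that receive anything receive the same $C_r$ bits. So these nodes decode from their caches and one common string of at most $C_rt_s$ bits.

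Fix the requests of the remaining nodes so that the average error probability in the subgrid is at most $\varepsilon$. This gives an $(n',\mu,C_r/T,\varepsilon)$ broadcast code. Now apply Theorem~\ref{thm:conv} as in the proof of Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{An Example}
\label{sec:example}

This section is an informal guide and is not used in the proof. Take $\mu$ small and $t$ large, and fix a user. For a demand $d$, its cache determines a decoding table $g_d$ that maps transmissions to segments. In the scheme of \cite{JCM13}, for example, $g_d(x)=Px+c_d$, where $P$ is a fixed matrix and the offset $c_d$ is computed from the cache.

Reveal to everybody the transmissions for $\tau N$ random demands. Let $y(\tau)$ be the fraction of the library that the user still does not know. Let $v(\tau)$ be the information, in segments, that a fresh transmission shares with its decoding table. Revealing that transmission uses up this much of the entropy of the cache, so $\mu\gtrsim\int v$. Decodability gives $v\gtrsim y$, and $y\gtrsim1-R\tau$. Together these give only $\mu\gtrsim1/(2R)$, which is the familiar factor $2$.

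To do better, we form a \emph{witness}. It consists of a fresh transmission $X_d$ together with samples from the posterior law of $g_d$, with $d$ kept secret. In the example, if the batch determines $c_d$, then the witness reveals the requested segment and $v=0$. If the batch says nothing about $c_d$, the samples are useless and $v$ keeps its full value. In general, $v$ is at least the entropy of the segment given the witness.

Because $d$ is secret, the law of the witness turns out to be the same for almost all batches of a given size. It therefore carries only information that \emph{any} batch of that size can supply. As in priority encoding transmission, such information amounts to at most $y(0)-y(\tau)+\tau y'(\tau)$. Hence $v\gtrsim y-\tau y'$. The right side has integral $2\int y\gtrsim1/R$, and the factor $2$ is gone.

\section{Discussions}
\label{sec:disc}

The bound (\ref{eq:conv}) gives a gap below $2$ once $t\ge100$, by taking $\alpha=0.18$. For $n=10^4$ users, $m=100$ titles and $M=10$, taking $\alpha=0.1$ gives a gap below $1.36$. As $t$ grows, neither coded placement, nor nonlinear delivery, nor a base station improves the leading constant of \cite{JCM13}.

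Two questions are left open. First, we expect the convex envelope of \cite[Theorem~1]{JCM13} to be exactly optimal for every $n$, but we have not proved this. We do not claim that the exponent $1/3$ is sharp.

Second, the order of limits in Definition~\ref{def:ach} is essential to our proof. The bound is uniform in $B$, but the file length from which it applies depends on $B$ and is not made explicit. The formulations of \cite{JCM16,YMA19} let the packet size tend to infinity first, and Theorem~\ref{thm:conv} does not cover that order.

\appendix[Proof of Theorem~\ref{thm:conv}]

\subsection{Conventions}

Fix $\alpha$ and a sequence of codes with $L\to\infty$, all with the same alphabet $\Xc$. We write $C$ for constants independent of $L$ and of the time parameter $\tau\ge0$ introduced below. We write $o(1)$ for a function of $\tau$ that tends to $0$ in $L^1$ on every bounded interval as $L\to\infty$.

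We shall draw many random indices independently of $W$. These are called \emph{design variables}. All entropies, mutual informations and posterior laws are conditional on all design variables. The symbols $H$ and $I$ include the average over the design, while $\hat I$ denotes the value before averaging. The symbols $H_0$ and $I_0$ denote ordinary quantities, with no conditioning on the design.

We use three standard facts about Poisson processes \cite[Chs.~4, 18 and 19]{LP}. Let $\omega_\tau$ be a Poisson process on a finite set with intensity $\tau\lambda$, and let $\omega_\tau+x$ be the process with the point $x$ added. For bounded $f$,
\begin{align}
\frac{d}{d\tau}\EE f(\omega_\tau)&=\sum_x\lambda(x)\,\EE[f(\omega_\tau+x)-f(\omega_\tau)],\label{eq:russo}\\
\EE\sum_{x\in\omega_1}f(x,\omega_1)&=\sum_x\lambda(x)\,\EE f(x,\omega_1+x),\label{eq:mecke}\\
\operatorname{Var}f(\omega_\tau)&\le\tau\sum_x\lambda(x)\,\EE[(f(\omega_\tau+x)-f(\omega_\tau))^2].\label{eq:poincare}
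\end{align}
The last two are the Mecke equation and the Poincar\'e inequality.

\subsection{A random batch of demands}

Put $\ell=\lceil\ln^2N\rceil$ and $J=\lceil\ln\ln N\rceil$. Let $p_j=\ell^{2j}$ and $w_j=\ell p_j$. Note that $p_{J+1}=N^{o(1)}$.

For $a\in\Ic^n$, let $P_a$ be the law of the demand obtained from $a$ by redrawing each coordinate uniformly with probability $\alpha$, independently across coordinates. Let $\Pi$ be a Poisson process on $\Ic^n\times\{1,\dots,J\}$ with intensity $N/(Jw_j|\Ic|^n)$ at $(a,j)$. Define
\[
\Lambda=\sum_{(a,j)\in\Pi}w_jP_a,\qquad\text{so that}\qquad \EE\sum_d\Lambda(d)=N .
\]
Given $\Pi$, let each demand $d$ arrive in time as an independent Poisson process of rate $\Lambda(d)$. Let $\Sc_\tau$ be the demands that have arrived by time $\tau$. The \emph{batch} is $U=U_\tau=(X_d)_{d\in\Sc_\tau}$. Both $\Pi$ and $\Sc=(\Sc_\tau)_\tau$ are design variables.

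\begin{lemma}
\label{lem:der}
Let $A$ and $A'$ be finitely valued. Suppose that, given $\Pi$, the process $\Sc$ is independent of $(W,A,A')$ and the other design variables jointly. Then
\[
-\frac{d}{d\tau}H(A|A',U_\tau)=\EE\sum_d\Lambda(d)\,\hat I(A;X_d|A',U_\tau).
\]
In particular, $H(W|A',U_\tau)$ is convex and nonincreasing in $\tau$, with slope at least $-NRF$.
\end{lemma}

\begin{IEEEproof}
Apply (\ref{eq:russo}) given $\Pi$. For $A=W$, the mutual information is the conditional entropy of $X_d$. It is at most $RF$ and does not increase with $\tau$.
\end{IEEEproof}

\subsection{Test demands and pinning}

Fix a user $u$. Its decoding table for the demand $d$ is $g_d=\lambda_u(\cdot,Z_u,d)$. This is a function of $Z_u$ with values in the set $\Gc$ of maps from $\Xc$ to $\{0,1\}^F$. Put $\Xi_d=(X_d,g_d)$. The alphabet $\Xc\times\Gc$ does not depend on $L$.

Draw $j\in\{1,\dots,J\}$, $a\in\Ic^n$ and $i\in\Ic$ uniformly, independently of each other and of $(\Pi,\Sc)$. Put $p=p_j$. Let $Q=Q_{u,a,i}$ be the law of a demand whose $u$th coordinate is $i$ and whose other coordinates are drawn as under $P_a$. Let $e,e_1,e_2,\dots$ be independent with law $Q$. All of these are design variables, and $e$ is marginally uniform on $\Ic^n$. We write $\EE_e$ for the average over $e\sim Q$ alone. Define
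\[
V=(\Xi_{e_1},\dots,\Xi_{e_p}),\qquad \zeta=(g_{e_1},\dots,g_{e_p}),\qquad v_u(\tau)=I(X_e;g_e|U,V).
\]

\begin{lemma}
\label{lem:pin}
Let $A$ be a function of $W$ and of design variables other than $e,e_{p+1},e_{p+2},\dots$, and suppose that these demands are i.i.d.\ with law $Q$ given all the other design variables. Suppose that $H(A)\le C(1+\tau)\ell p$ conditionally on each value of $j$. Then
\[
I(\Xi_e;A|U,V)=o(1),\qquad I(g_e;A|U,\zeta)=o(1),
\]
uniformly over such $A$.
\end{lemma}

\begin{IEEEproof}
The sequence $\eta_q=H(\Xi_e|U,\Xi_{e_1},\dots,\Xi_{e_q})$ is nonincreasing, is bounded by $C$, and does not depend on $j$. Condition on $j$ and put $p'=p_{j+1}=\ell^2p$. By subadditivity and the chain rule,
\[
(p'-p)\,H(\Xi_e|U,V,A)\ge H(\Xi_{e_{p+1}},\dots,\Xi_{e_{p'}}|U,V,A)\ge(p'-p)\,\eta_{p'}-H(A).
\]
Hence $I(\Xi_e;A|U,V)\le\eta_{p_j}-\eta_{p_{j+1}}+C(1+\tau)/\ell$. Averaging over $j$, the differences telescope to at most $C/J$. The second claim follows in the same way, with $g$ in place of $\Xi$.
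\end{IEEEproof}

For a demand $d$, let $\ps_d$ be the posterior law of $\Xi_d$ given $(U,V)$, with marginals $\ps_d^X$ and $\ps_d^g$. Let $\ps_{d,d'}$ be the joint posterior law of $(\Xi_d,\Xi_{d'})$ given $(U,V)$. Let $\gamma_d$ be the posterior law of $g_d$ given $(U,\zeta)$.

Let $e'$ be an independent copy of $e$. Apply Lemma~\ref{lem:pin} with $A=\Xi_{e'}$ and with $A=V$. Pinsker's inequality then gives
\begin{equation}
\label{eq:pinsker}
\EE\|\ps_{e,e'}-\ps_e\otimes\ps_{e'}\|_1=o(1),\qquad \EE\|\gamma_e-\ps_e^g\|_1=o(1).
\end{equation}

\subsection{The batch uses up the cache}

\begin{lemma}
\label{lem:mem}
$-\dfrac{d}{d\tau}H(Z_u|U_\tau)\ge(1-\alpha)N\,\bigl(v_u(\tau)-o(1)\bigr)$.
\end{lemma}

\begin{IEEEproof}
Let $a'$ be $a$ with its $u$th coordinate replaced by $i$. It is uniform on $\Ic^n$. By Lemma~\ref{lem:der} and the Mecke equation (\ref{eq:mecke}) for $\Pi$, the left side equals
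\[
N\,I(Z_u;X_d|U,A).
\]
Here $d\sim P_{a'}$, and $A$ lists the transmissions for a Poisson number, with mean $\tau w_j$, of further independent demands from $P_{a'}$. These are the demands generated by the added point $(a',j)$.

A demand from $P_{a'}$ whose $u$th coordinate is not redrawn has law $Q$. Restricting $d$ to this event bounds the last display below by $(1-\alpha)N\,I(Z_u;X_e|U,A)$.

The number of such demands in $A$ is Poisson with mean $(1-\alpha)\tau\ell p$. For $\tau>0$, it is at least $p$ with probability tending to $1$, uniformly in $j$. When it is smaller, we add independent demands from $Q$ to reach $p$. This changes the mutual information by $o(1)$. We may thus identify the first $p$ of these demands with $e_1,\dots,e_p$, so that $A$ contains $X_{e_1},\dots,X_{e_p}$.

Since $\zeta$ and $g_e$ are functions of $Z_u$,
\[
I(Z_u;X_e|U,A)\ge I(g_e;X_e|U,A,\zeta)=I(g_e;X_e|U,V,A)\ge v_u(\tau)-I(X_e;A|U,V).
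\]
The last term is $o(1)$ by Lemma~\ref{lem:pin}.
\end{IEEEproof}

\subsection{A transmission says little about any one request}

The next lemma is the only place where the number of users matters.

\begin{lemma}
\label{lem:rho}
There is a function $\Ec$ of $W$ with $H(\Ec)=o(N)$, specified by $(j,a)$ and further design variables that are independent of the earlier ones given $(j,a)$, such that the quantities $\rho_u(\tau)=I(X_e;V|U,\Ec)$ satisfy
\[
\sum_{u=1}^n\rho_u(\tau)\le\frac{RF}{\alpha}+o(1).
\]
\end{lemma}

\begin{IEEEproof}
Given $(j,a)$, define a \emph{probe} as follows. Draw $d\sim P_a$. For each $u$, draw $p$ independent demands from $Q_{u,a,d_u}$, and let $V_u$ list their transmissions and the decoding tables of user $u$. The probe is $\mathbf V=(V_1,\dots,V_n)$, and its entropy given $j$ is at most $Cp$.

Let $\Ec$ consist of $q$ independently drawn probes, where $q$ is a design variable uniform on $\{0,\dots,\ell p-1\}$. Then $H(\Ec)\le C\ell p_J^2=o(N)$.

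Let $\mathbf V$ and $\mathbf V'$ be two more independently drawn probes. Given $j$ and $q$, the quantity $I(\mathbf V;\mathbf V'|U,\Ec)$ is the drop in the entropy of a probe when the number of revealed probes goes from $q$ to $q+1$. Averaging over $q$, these drops telescope, so $I(\mathbf V;\mathbf V'|U,\Ec)\le C/\ell$.

Write $V_{<u}=(V_1,\dots,V_{u-1})$. Since $P_a$ is a product law, the indices specifying $V_1,\dots,V_n$ are independent given $(j,a)$. Hence $I(V_u;V_{<u}|U,\Ec)=I(V_u;V'_{<u}|U,\Ec)\le C/\ell$. For the demand $d$ that defines $\mathbf V$, we obtain
\[
RF\ge\sum_uI(X_d;V_u|U,\Ec,V_{<u})\ge\sum_uI(X_d;V_u|U,\Ec)-\frac{Cn}{\ell}.
\]
With probability $\alpha$, the coordinate $d_u$ is redrawn. On that event, $d$ and the indices of $V_u$ have the law of $(e,e_1,\dots,e_p)$. So the $u$th term on the right is at least $\alpha\rho_u$.
\end{IEEEproof}

\subsection{The witness}

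Fix an integer $k\ge1$. From now on, the constants $C$ and the $o(1)$ terms may depend on $k$. Draw a \emph{secret} demand $e^*\sim Q$, which is not a design variable. Then draw $\hat g=(g^1,\dots,g^k)$ i.i.d.\ from $\gamma_{e^*}$, using fresh randomness. The witness is
\[
Y=(X_{e^*},\hat g).
\]
Its law given $W$ and the design, and its law given $(U,V)$ and the design, are respectively
\[
\pi=\EE_e\bigl[\delta_{X_e}\otimes\gamma_e^{\otimes k}\bigr],\qquad
\pi'=\EE_e\bigl[\ps_e^X\otimes\gamma_e^{\otimes k}\bigr],
\]
where $\delta_x$ is the point mass at $x$. Given $(U,V)$ and the design, each coordinate of $\pi$ has variance at most $\EE_{e,e'}\|\ps_{e,e'}-\ps_e\otimes\ps_{e'}\|_1$. Put $\pi''=\EE_e[\ps_e^X\otimes(\ps_e^g)^{\otimes k}]$. By (\ref{eq:pinsker}),
\begin{equation}
\label{eq:pi}
\EE\|\pi-\pi'\|_1=o(1),\qquad \EE\|\pi'-\pi''\|_1=o(1).
\end{equation}

Let $\Dc=(\Pi,j,a,i,e_1,\dots,e_p)$, and let $\bar\pi=\EE[\pi|W,\Dc]$ be the average of $\pi$ over the batch $\Sc_\tau$. The key fact is that this averaging changes almost nothing.

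\begin{lemma}
\label{lem:conc}
$\EE\|\pi-\bar\pi\|_1=o(1)$.
\end{lemma}

\begin{IEEEproof}
In this proof all logarithms are natural, including those in $h$, $H$ and $I$.

Call a bounded function $\Phi$ of $(W,\Dc,\Sc_\tau)$ \emph{stable} if $\EE|\Phi-\EE[\Phi|W,\Dc]|=o(1)$. Stability is preserved by linear combinations, by uniform limits, and by $o(1)$ changes in mean. Also, $\Phi$ is stable if $\EE|\Phi-\Psi|=o(1)$ for some $\Psi$ that is independent of $\Sc$ given $(W,\Dc)$. Indeed, then $\EE[\Phi|W,\Dc]=\EE[\Phi|W,\Dc,\Psi]$, and Jensen's inequality applies. By (\ref{eq:pi}), it suffices to show that the coordinates of $\pi''$ are stable.

\emph{Step 1: a family of test statistics.} Fix a function $\chi:\Xc\times\Gc\to[1/4,1/2]$ and put
\[
\Phi_\chi=\EE_e\,h(\langle\chi,\ps_e\rangle).
\]
Draw further design variables $e'_1,\dots,e'_\ell$ i.i.d.\ from $Q$. Given $W$ and the design, draw independent bits $b_q$ with means $\chi(\Xi_{e'_q})$, and write $b=(b_1,\dots,b_\ell)$. Evaluating posteriors at the realized values, define
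\[
G=-\ln P(b|U,V),\qquad G'=-\sum_{q=1}^\ell\ln P(b_q|U,V).
\]
By data processing and Lemma~\ref{lem:pin},
\[
\EE(G'-G)=\sum_qI(b_q;b_{<q}|U,V)\le\sum_qI(\Xi_{e'_q};\Xi_{e'_1},\dots,\Xi_{e'_{q-1}}|U,V)=\ell\cdot o(1).
\]
Moreover, $\EE(G-G')_+\le\EE\exp(G-G')\le1$. Hence $\EE|G-G'|=\ell\cdot o(1)$.

Given $(U,V,\Dc,\Sc_\tau)$, each term of $G'$ lies in $[0,\ln4]$ and has mean $\Phi_\chi$. Two distinct terms have covariance at most $C\,\EE_{e,e'}\|\ps_{e,e'}-\ps_e\otimes\ps_{e'}\|_1$. With (\ref{eq:pinsker}), we conclude that
\begin{equation}
\label{eq:G}
\EE|G/\ell-\Phi_\chi|=o(1).
\end{equation}

\emph{Step 2: $\Phi_\chi$ is stable.} Condition on $\mathcal F=(W,\Dc,e'_1,\dots,e'_\ell,b)$. Then $G$ is a function of the Poisson process $\Sc_\tau$. Adding a demand $d$ to this process decreases $G$ by
\[
\imath_d=\ln\frac{P(X_d|b,U,V)}{P(X_d|U,V)}.
\]
For a fixed design, $\imath_d$ has mean $\hat I(b;X_d|U,V)$, and $\exp(-\imath_d)$ has mean at most $1$.

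The function $\psi(s)=s+\exp(-s)-1$ is nonnegative. It satisfies $s^2\le(2+s_+)\psi(s)$ for all real $s$. So the event $\{\imath_d\le\ln N\}$ contributes at most $(2+\ln N)\,\hat I(b;X_d|U,V)$ to the second moment of $\imath_d$.

On the complementary event, $P(X_d|U,V)<1/N$ and $\imath_d\le-\ln P(X_d|U,V)$. The function $s\ln^2s$ is increasing near $0$. Hence, for large $N$, this event contributes at most $|\Xc|\ln^2N/N$.

The Poincar\'e inequality (\ref{eq:poincare}) and Lemma~\ref{lem:der} now give
\[
\EE\operatorname{Var}(G|\mathcal F)\le-\tau(2+\ln N)\frac{d}{d\tau}H(b|V,U_\tau)+\tau|\Xc|\ln^2N .
\]
Since $H(b)\le\ell$, the integral of the right side over a bounded interval is $O(\ell\ln N)=o(\ell^2)$. With (\ref{eq:G}), this shows that $\Phi_\chi$ is within $o(1)$ in mean of $\Psi=\EE[G|\mathcal F]/\ell$. This $\Psi$ is independent of $\Sc$ given $(W,\Dc)$, so $\Phi_\chi$ is stable.

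\emph{Step 3: polynomials.} Let $\varphi:\Xc\times\Gc\to\mathbb R$, and take $\chi=1/3+s\varphi$ for small $s$. As their step tends to $0$, the difference quotients of order $k+1$ at $s=0$ of $h(1/3+s\langle\varphi,\ps\rangle)$ converge to
\[
h^{(k+1)}(1/3)\,\langle\varphi,\ps\rangle^{k+1},
\]
uniformly over probability vectors $\ps$. The coefficient equals $-(k-1)!\,[(3/2)^k-(-3)^k]$, which is nonzero. So $\EE_e\langle\varphi,\ps_e\rangle^{k+1}$ is stable.

Such powers of linear forms span all homogeneous polynomials of degree $k+1$. Each coordinate of $\pi''$ is the average under $\EE_e$ of such a polynomial in $\ps_e$, and is therefore stable.
\end{IEEEproof}

Let $\bar Y$ be drawn from $\bar\pi$ using fresh randomness. Its law depends on the number $\tau$, but $\bar Y$ is independent of $\Sc$ given $(W,\Dc)$. Let $\varepsilon_u$ be the error probability of user $u$ under a uniform demand. Put
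\[
\kappa_u=\varepsilon_u+h(\varepsilon_u),\qquad \xi_k=\frac{|\Gc|\log(k+1)}{k}.
\]

\begin{lemma}
\label{lem:wit}
The variable $\bar Y$ satisfies
\begin{align}
H(W_i|\bar Y)&\le v_u(\tau)+F\kappa_u+\xi_k+o(1),\label{eq:wa}\\
I(\bar Y;W|U,Z_u,\Ec)&\le\rho_u(\tau)+o(1).\label{eq:wb}
\end{align}
\end{lemma}

\begin{IEEEproof}
The triples $(W,\Dc,\bar Y)$ and $(W,\Dc,Y)$ have the same law. So, writing $g=g_{e^*}$,
\begin{equation}
\label{eq:three}
H(W_i|\bar Y)\le H_0(W_i|Y)=H_0(W_i|Y,g)+H_0(g|Y)-H_0(g|Y,W_i).
\end{equation}

The first term on the right is at most $F\kappa_u$ by Fano's inequality, since $g(X_{e^*})$ is the output of the decoder and $e^*$ is uniform.

For the second term, note that $g,g^1,\dots,g^k$ are i.i.d.\ with law $\gamma=\gamma_{e^*}$ given $\gamma$. The empirical distribution of $\hat g$ is sufficient for $\gamma$ and takes at most $(k+1)^{|\Gc|}$ values. By exchangeability,
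\[
H_0(g|Y)\le H_0(g|\hat g)\le\frac{H_0(\hat g)}k=\frac{H_0(\hat g|\gamma)+I_0(\hat g;\gamma)}k\le H(g_e|U,\zeta)+\xi_k .
\]
Lemma~\ref{lem:pin} with $A=V$ gives $H(g_e|U,\zeta)=H(g_e|U,V)+o(1)$.

For the third term, condition further on $U$, $V$, $e^*$ and the design. Then $\hat g$ is independent of $W$, so
\[
H_0(g|Y,W_i)\ge H(g_e|X_e,W_i,U,V)=H(g_e|X_e,U,V)-o(1),
\]
by Lemma~\ref{lem:pin} with $A=W_i$. Substituting the three bounds in (\ref{eq:three}) proves (\ref{eq:wa}).

The witness takes values in a fixed finite set, on whose laws entropy is uniformly continuous. By Lemma~\ref{lem:conc} and Jensen's inequality, replacing $\bar Y$ by $Y$ therefore changes the left side of (\ref{eq:wb}) by $o(1)$. For the same reason, (\ref{eq:pi}) gives $H(Y|W)=H(Y|U,V)-o(1)$. Since $\zeta$ is a function of $Z_u$,
\[
I(Y;W|U,Z_u,\Ec)\le H(Y|U,\zeta,\Ec)-H(Y|U,V,\Ec)+o(1)=I(Y;V|U,\zeta,\Ec)+o(1).
\]
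The pair $(e^*,\hat g)$ is independent of $W$ given $U$, $\zeta$ and the design. Revealing $e^*$ thus yields
\[
I(Y;V|U,\zeta,\Ec)\le I(X_e;V|U,\zeta,\Ec)\le I(X_e;V|U,\Ec)=\rho_u(\tau),
\]
where the second inequality holds because $\zeta$ is a function of $V$.
\end{IEEEproof}

\subsection{The convexity step}

Let $y_u(\tau)=H(W|Z_u,U_\tau)/(NF)$.

\begin{lemma}
\label{lem:pet}
For every $\theta\in(0,1)$,
\[
\frac{v_u(\tau)}F\ge\frac{y_u(\tau)-\rho_u(\tau)/F-\theta\,y_u(\tau/\theta)}{1-\theta}-\kappa_u-\xi_k-o(1).
\]
\end{lemma}

\begin{IEEEproof}
Fix $\tau$. Keeping $(\Pi,j,a)$ and $\Ec$ common, construct a variable $\bar Y_i$ as above for every request $i$. Use separate demands $e_1,\dots,e_p$ and separate fresh randomness for each $i$.

Draw a uniform residue $\nu$ modulo $L'$ as a design variable, and let $\Ic_\nu$ be the set of requests whose pointer is congruent to $\nu$. Their segments cover all but at most $2mF$ bits of the library. The mean of a sum of nonnegative terms over $\Ic_\nu$ is $|\Ic|/L'\le N$ times their average over $\Ic$.

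Put $\mathbf Y=(\bar Y_i)_{i\in\Ic_\nu}$. Its entries are independent given $W$ and the design. Lemma~\ref{lem:wit} gives
\begin{align*}
H(W|\mathbf Y)&\le N\bigl(v_u(\tau)+F\kappa_u+\xi_k+o(1)\bigr)+2mF,\\
I(\mathbf Y;W|U_\tau,Z_u)&\le H(\Ec)+I(\mathbf Y;W|U_\tau,Z_u,\Ec)\le N\bigl(\rho_u(\tau)+o(1)\bigr).
\end{align*}

Because $\mathbf Y$ does not depend on $\Sc$, Lemma~\ref{lem:der} shows that $f(\sigma)=H(W|Z_u,\mathbf Y,U_\sigma)$ is convex in $\sigma$. Hence
\[
(1-\theta)f(0)\ge f(\tau)-\theta f(\tau/\theta).
\]
Finally,
\[
f(0)\le H(W|\mathbf Y),\qquad f(\tau)=NFy_u(\tau)-I(\mathbf Y;W|U_\tau,Z_u),\qquad f(\tau/\theta)\le NFy_u(\tau/\theta).
\]
Combine these bounds and divide by $(1-\theta)NF$, using $F\ge1$.
\end{IEEEproof}

\subsection{Conclusion}

Let $y$ and $z$ be the averages over $u$ of $y_u(\tau)$ and of $H(Z_u|U_\tau)/(NF)$. By Lemma~\ref{lem:der}, both are $R$-Lipschitz with values in $[0,1]$, and $y$ is convex and nonincreasing. Since $y+z=H(W|U_\tau)/(NF)$, we also have
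\begin{equation}
\label{eq:bdry}
y(0)+z(0)=1,\qquad y(\tau)+z(\tau)\ge1-R\tau,\qquad z(0)\le\mu .
\end{equation}
By the Arzel\`a--Ascoli theorem, $y$ and $z$ converge locally uniformly along a subsequence of $L$. From now on they denote the limits, which have the same properties.

Put
\[
\delta=\frac R{\alpha n}+\varepsilon+h(\varepsilon).
\]
By concavity, the average of $\kappa_u$ is at most $\varepsilon+h(\varepsilon)$. Combine Lemmas~\ref{lem:mem}, \ref{lem:rho} and \ref{lem:pet}, average over $u$, and integrate. Let $L\to\infty$ and then $k\to\infty$. We obtain, for all $\tau_0>0$ and $\theta\in(0,1)$,
\begin{equation}
\label{eq:key}
z(0)-z(\tau_0)\ge(1-\alpha)\int_0^{\tau_0}\frac{y(\tau)-\delta-\theta\,y(\tau/\theta)}{1-\theta}\,d\tau .
\end{equation}

We use (\ref{eq:key}) twice. First let $\theta\to0$. With (\ref{eq:bdry}), this gives
\[
y(\tau_0)-y(0)\ge-R\tau_0+(1-\alpha)\int_0^{\tau_0}(y-\delta)\,d\tau .
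\]
Divide by $\tau_0$ and let $\tau_0\to0$. Since $y$ is convex and $y(0)\ge1-\mu$, it follows that
\begin{equation}
\label{eq:line}
y(\tau)\ge1-\mu-\beta\tau,\qquad\text{where}\quad\beta=R-(1-\alpha)(1-\mu-\delta).
\end{equation}

Next take $\tau_0=2\tau_1$. As $y$ is nonincreasing and $2\theta\le1+\theta$,
\begin{align*}
\int_0^{2\tau_1}\bigl(y(\tau)-\theta y(\tau/\theta)\bigr)d\tau
&=(1-\theta^2)\int_0^{2\tau_1}y\,d\tau-\theta^2\int_{2\tau_1}^{2\tau_1/\theta}y\,d\tau\\
&\ge(1-\theta^2)\int_0^{2\tau_1}y\,d\tau-2\theta(1-\theta)\,\tau_1\,y(2\tau_1)\\
&\ge(1-\theta^2)\int_0^{\tau_1}y\,d\tau .
\end{align*}
The left side of (\ref{eq:key}) is at most $\mu$. Choosing $\theta=1-2\alpha$ and using (\ref{eq:line}), we get
\[
\mu\ge(1-\alpha)^2\bigl(2(1-\mu)\tau_1-\beta\tau_1^2\bigr)-\frac{(1-\alpha)\delta\tau_1}{\alpha}.
\]
With $\tau_1=\mu/\bigl((1-\alpha)^2(1-\mu)\bigr)$, this becomes
\[
\beta\ge\frac{(1-\alpha)^2(1-\mu)^2}{\mu}-\frac{(1-\alpha)(1-\mu)\delta}{\alpha\mu}.
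\]
By the definition of $\beta$,
\[
R\ge(1-\alpha)(1-\mu)+\frac{(1-\alpha)^2(1-\mu)^2}{\mu}-(1-\alpha)\delta\,\frac{\alpha\mu+1-\mu}{\alpha\mu}
\ge(1-\alpha)^2\,\frac{1-\mu}{\mu}-\frac{\delta}{\alpha\mu}.
\]
Substituting the value of $\delta$ and $t=\mu n$ gives (\ref{eq:conv}). \hfill$\blacksquare$

\end{document}
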